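\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}

\title{\large\bfseries AN ELEMENTARY PROOF OF THE ENERGY ESTIMATE FOR\\
HYPERBOLIC OPERATORS WITH LOG-ZYGMUND COEFFICIENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsubsection*{Abstract}
{\small Colombini, Del Santo, Fanelli and M\'etivier proved an energy estimate, with a loss of derivatives linear in time, for
strictly hyperbolic operators whose coefficients are log-Zygmund in time and log-Lipschitz in space. We give a short
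self-contained proof of their theorem, in every dimension and for the same range of Sobolev indices. It uses no
paradifferential or symbolic calculus. On each dyadic block the elliptic part of the equation is replaced by a bounded
positive operator on $L^2$, and the energy is built from the exact fourth root of a time average of that operator.}

\subsubsection*{Mathematics Subject Classification (2020)}
{\small Primary: 35L15; Secondary: 35B45, 35B65}

\subsubsection*{Keywords}
{\small Wave equation, log-Zygmund coefficients, loss of derivatives, corrected energy, commutators}

\section{Introduction}

The subject of this note is the a priori estimate for the Cauchy problem associated with
\begin{equation}\label{eq:L}
Lu\,:=\,\pa_t^2u-\sum_{j,k=1}^N\pa_j\bigl(a_{jk}(t,x)\,\pa_ku\bigr)
\end{equation}
on $[0,T_0]\times\R^N$, where the real symmetric matrix $(a_{jk})$ is bounded and uniformly positive definite.
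For coefficients which are Lipschitz in $t$, differentiating the usual energy gives an estimate in $H^1\times L^2$
(see \cite{HS}). For rougher coefficients the solution may be less regular than its data.

Suppose first that the coefficients do not depend on $x$. Colombini, De Giorgi and Spagnolo \cite{CDGS} showed that only
finitely many derivatives are lost under an integral log-Lipschitz condition. Their method is to average the coefficients over
a time $|\xi|^{-1}$ when estimating the frequency $\xi$. Tarama \cite{Tar} reached the same conclusion assuming only
$$
\int_\tau^{T_0-\tau}\bigl|a_{jk}(t+\tau)+a_{jk}(t-\tau)-2a_{jk}(t)\bigr|\,dt\,\leq\,C\,\tau\log\Bigl(1+\frac1\tau\Bigr).
$$
To exploit second differences he added a correction to the energy. For the equation $y''+\xi^2a(t)y=0$, the corrected
energy can be written as
\begin{equation}\label{eq:tarama}
|q\,y'-q'\,y|^2+\xi^2\,|q^{-1}y|^2\,,\qquad q=a_\veps^{-1/4}\,,
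\end{equation}
where $a_\veps$ is a regularization of $a$. Ghisi and Gobbino \cite{GG} give a recent account of such corrections
and of their history.

Coefficients which are log-Lipschitz in $(t,x)$ were treated by Colombini and Lerner \cite{CL}. They summed the energies of
the dyadic blocks of $u$ with weights decreasing in time, and found a loss proportional to $t$. Colombini and M\'etivier
\cite{CM} extended this to general second order operators. Colombini and Del Santo \cite{CDS} combined the dyadic method with
\eqref{eq:tarama} to allow, for $N=1$, coefficients which are log-Zygmund in $t$ and log-Lipschitz in $x$.

The restriction $N=1$ was removed by Colombini, Del Santo, Fanelli and M\'etivier \cite{CDFM}. The difficulty is that, for
$N\geq2$, the analogue of $q$ depends on both $x$ and $\xi$, so that it has to be turned into an operator. Those authors use the
paradifferential calculus with a large parameter (see \cite{MZ}). This requires composition, adjoint and positivity theorems for
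log-Lipschitz symbols, as well as a paralinearization estimate in logarithmic Sobolev spaces taken from \cite{CM}.
Later work on related classes of coefficients \cite{CDFM2,CDF1,CDF2}, including the recent paper of Chen and Reissig
\cite{CR}, relies on the same calculus.

Our purpose is to prove the theorem of \cite{CDFM} without these tools. Instead of quantizing the fourth root of a symbol, we take
the fourth root of an operator. At frequency $2^\nu$ we replace the elliptic part of $L$ by $4^\nu A_\nu(t)$, where $A_\nu(t)$
is bounded, self-adjoint and uniformly positive on the whole of $L^2$. Powers of such an operator are self-adjoint and
positive and compose exactly, and they are given by the binomial series. The scalar computation for \eqref{eq:tarama} then goes
through with one extra term. That term is controlled by $[A_\nu(t),A_\nu(t')]$, hence by the commutator of a convolution with
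a log-Lipschitz function. The same commutator controls the coupling between different blocks.

The outer frame of the argument is borrowed. The choice of the averaging scale comes from \cite{CDGS}. The energy is Tarama's,
written as in \cite{CDS,CDFM}. The weighted sum, and its estimate by Schur's test, follow \cite{CL,CDS}.
What we have not seen elsewhere is the use of the operators $A_\nu$ and of their exact roots
(Proposition \ref{p:root} and Lemma \ref{l:A}) in place of the symbolic calculus.

\medskip
Section \ref{s:result} contains the hypotheses and the statement. Section \ref{s:tools} proves the commutator bound and the
estimates for fourth roots. The theorem is proved in Section \ref{s:proof}.

\section{Hypotheses and main result}\label{s:result}

We write
$$
\omega(r):=r\log\Bigl(1+\frac1r\Bigr)\,,\qquad\qquad \delta^2_\tau f(t):=f(t+\tau)+f(t-\tau)-2f(t)\,.
$$
Let $N\geq1$ and $T_0>0$. The assumptions are those of \cite[Section 2]{CDFM}. The functions $a_{jk}=a_{kj}$ are real, and there
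are positive constants $\lambda_0$, $\Lambda_0$, $K_0$ such that
\begin{gather}
\lambda_0|\xi|^2\,\leq\,\sum_{j,k}a_{jk}(t,x)\,\xi_j\xi_k\,\leq\,\Lambda_0|\xi|^2\,,\label{h:hyp}\\
|\delta^2_\tau a_{jk}(t,x)|\,\leq\,K_0\,\omega(\tau)\,,\label{h:LZ}\\
|a_{jk}(t,x+y)-a_{jk}(t,x)|\,\leq\,K_0\,\omega(|y|)\label{h:LL}
\end{gather}
for all $t\in\R$, $\tau>0$ and $x,y,\xi\in\R^N$ with $y\neq0$.

\begin{theo}[{\cite[Theorem 2.1]{CDFM}}]\label{t:main}
Assume \eqref{h:hyp}, \eqref{h:LZ} and \eqref{h:LL}, and let $\theta\in\,]0,1[$. There are $\beta^*>0$, $T\in\,]0,T_0]$ and
$C>0$ such that every $u\in\mc C^2([0,T];H^\infty(\R^N))$ satisfies
\begin{multline}\label{est:main}
\sup_{0\leq t\leq T}\Bigl(\|u(t)\|_{H^{1-\theta-\beta^*t}}+\|\pa_tu(t)\|_{H^{-\theta-\beta^*t}}\Bigr)\\
\leq\,C\left(\|u(0)\|_{H^{1-\theta}}+\|\pa_tu(0)\|_{H^{-\theta}}+\int_0^T\|Lu(t)\|_{H^{-\theta-\beta^*t}}\,dt\right).
\end{multline}
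\end{theo}

From now on $\|\cdot\|$ is the norm of $L^2=L^2(\R^N)$ or the operator norm on that space, and a prime on a function is a
time derivative. We write $X\sim Y$ for $C^{-1}Y\leq X\leq CY$.

\section{Tools}\label{s:tools}

\subsection{Dyadic decomposition}

Fix a smooth radial function $0\leq\chi\leq1$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Put
$$
S_\nu:=\chi(2^{-\nu}D)\quad(\nu\geq0)\,,\qquad\Delta_0:=S_0\,,\qquad\Delta_\nu:=S_\nu-S_{\nu-1}\quad(\nu\geq1)\,,
$$
and $f_\nu:=\Delta_\nu f$. The Fourier transform of $f_\nu$ is supported in $|\xi|\leq2^{\nu+1}$, and also in
$|\xi|\geq2^{\nu-1}$ when $\nu\geq1$. In particular
\begin{equation}\label{eq:supp}
S_\mu\Delta_\nu=\Delta_\nu\quad\text{if }\mu\geq\nu+1\,,\qquad\qquad S_\mu\Delta_\nu=0\quad\text{if }\mu\leq\nu-2\,.
\end{equation}
By Plancherel's theorem, $f=\sum_\nu f_\nu$ in $L^2$ for $f\in L^2$, $\|\pa_jf_\nu\|\leq2^{\nu+1}\|f_\nu\|$, and
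\begin{equation}\label{eq:Sob}
\|f\|^2_{H^\sigma}\,\sim\,\sum_{\nu\geq0}4^{\nu\sigma}\|f_\nu\|^2\qquad\text{uniformly for }|\sigma|\leq1\,.
\end{equation}

\subsection{Log-Lipschitz and log-Zygmund functions}

The function $\omega$ is increasing and bounded by $1$. Since $1+2^\nu/r\leq2^\nu(1+1/r)$, we have
\begin{equation}\label{est:omega}
\omega(2^{-\nu}r)\,\leq\,2^{-\nu}(\nu r+1)\qquad\text{for }r>0,\ \nu\geq0\,.
\end{equation}
Regularity in $x$ enters the proof only through the next lemma. Its first part is the standard kernel estimate for
commutators (compare \cite[Chapter 2]{BCD}).

\begin{lemma}\label{l:comm}
Let $b$ be a bounded function on $\R^N$ with $|b(x+y)-b(x)|\leq K_0\,\omega(|y|)$.
\begin{itemize}
\item[(i)] For $\psi\in\mc C^\infty_0(\R^N)$ and $\nu\geq0$, one has
$\bigl\|[\psi(2^{-\nu}D),b]\bigr\|\leq C_\psi K_0\,(\nu+1)\,2^{-\nu}$.
\item[(ii)] For $f\in L^2$, $\nu,\mu\geq0$ and $\kappa:=\max\{\nu,\mu\}$, one has
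$\bigl\|[\Delta_\nu,b]f_\mu\bigr\|\leq C_\chi K_0\,(\kappa+1)\,2^{-\kappa}\,\|f_\mu\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h$ be the inverse Fourier transform of $\psi$, which is a Schwartz function. Then
$$
[\psi(2^{-\nu}D),b]f(x)=\int h(z)\,\bigl(b(x-2^{-\nu}z)-b(x)\bigr)\,f(x-2^{-\nu}z)\,dz\,.
$$
By Minkowski's inequality and \eqref{est:omega}, the $L^2$ norm of this function is at most
$K_0\,2^{-\nu}\|f\|\int|h(z)|(\nu|z|+1)\,dz$. This proves (i), and also (ii) when $\mu\leq\nu+2$.
If $\mu\geq\nu+3$, then \eqref{eq:supp} gives $\Delta_\nu=\Delta_\nu S_{\mu-2}$ and $S_{\mu-2}f_\mu=0$. Hence
$[\Delta_\nu,b]f_\mu=\Delta_\nu[S_{\mu-2},b]f_\mu$, and (i) applies again.
\end{proof}

\begin{rem}\label{r:cont}
The coefficients are continuous in $t$, uniformly in $x$. Indeed, the bounded function
$d(\tau):=\sup_{t,x}|a_{jk}(t+\tau,x)-a_{jk}(t,x)|$ satisfies $2d(\tau)\leq d(2\tau)+K_0\,\omega(\tau)$ by \eqref{h:LZ}.
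This forces $\limsup_{\tau\to0}d(\tau)=0$.
\end{rem}

\subsection{Low regularity operators and their fourth roots}

We now construct the operator which plays the role of $q$ in \eqref{eq:tarama}.

\begin{prop}\label{p:root}
Let $0<m<M$ and $K,\veps,\ell>0$. Let $A(t)$, $t\in\R$, be a norm continuous family of self-adjoint operators on $L^2$ such
that, for all $t,t'\in\R$ and $0<\tau\leq\veps$,
\begin{equation}\label{h:A}
m\leq A(t)\leq M\,,\qquad\|\delta^2_\tau A(t)\|\leq K\ell\veps\,,\qquad\bigl\|[A(t),A(t')]\bigr\|\leq K\ell\veps\,.
\end{equation}
Then there is a family of self-adjoint operators $Q(t)$, of class $\mc C^2$ in norm, such that
$M^{-1/4}\leq Q\leq m^{-1/4}$ and
\begin{equation}\label{est:Q}
\|Q^{-4}-A\|\leq C\ell\veps\,,\qquad\|Q'\|^2+\|Q''\|\leq C\,\frac{\ell}{\veps}\,,\qquad\bigl\|[Q,Q']\bigr\|\leq C\ell
\end{equation}
at every time. The constant $C$ depends only on $m$, $M$ and $K$.
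\end{prop}

\begin{proof}
Consider the Steklov mean
$$
B(t):=\int_{-1}^1(1-|r|)\,A(t+\veps r)\,dr\,.
$$
It is self-adjoint, of class $\mc C^2$, and satisfies $m\leq B\leq M$. Moreover
$$
B-A=\int_0^1(1-r)\,\delta^2_{\veps r}A\,dr\,,\qquad
B'(t)=\frac1\veps\int_{-1}^1\operatorname{sgn}(r)\,A(t+\veps r)\,dr\,,\qquad
B''=\frac{\delta^2_\veps A}{\veps^2}\,.
$$
So \eqref{h:A} gives
\begin{equation}\label{est:B}
\|B-A\|\leq K\ell\veps\,,\qquad\bigl\|[B,B']\bigr\|\leq2K\ell\,,\qquad\|B''\|\leq K\ell/\veps\,.
\end{equation}
By Taylor's formula, $\|B'\|\leq2M/h+hK\ell/\veps$ for every $h>0$. Taking $h=(\veps/\ell)^{1/2}$, as in the proof of
Landau's inequality, we get
\begin{equation}\label{est:B'}
\|B'\|^2\leq(2M+K)^2\,\ell/\veps\,.
\end{equation}

Set $Q:=B^{-1/4}$. It remains to prove the last two bounds in \eqref{est:Q}. The operator $X:=1-B/M$ has norm at most
$\rho:=1-m/M<1$, and the binomial series reads
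$$
Q=M^{-1/4}\sum_{n\geq0}c_nX^n\,,\qquad0<c_n\leq1\,.
$$
The Leibniz rule, for derivatives and for commutators, gives
\begin{gather*}
\|(X^n)'\|\leq n\rho^{n-1}\|X'\|\,,\qquad\|(X^n)''\|\leq n\rho^{n-1}\|X''\|+n^2\rho^{n-2}\|X'\|^2\,,\\
\bigl\|[X^p,(X^n)']\bigr\|\leq p\,n\,\rho^{p+n-2}\,\bigl\|[X,X']\bigr\|\,.
\end{gather*}
These bounds are summable in $n$ and $p$, uniformly in $t$. Thus $Q$ is $\mc C^2$, with
$$
\|Q'\|\leq C\|B'\|\,,\qquad\|Q''\|\leq C\bigl(\|B''\|+\|B'\|^2\bigr)\,,\qquad
\bigl\|[Q,Q']\bigr\|\leq C\,\bigl\|[B,B']\bigr\|\,,
$$
and we conclude by \eqref{est:B} and \eqref{est:B'}.
\end{proof}

\section{Proof of the energy estimate}\label{s:proof}

Unless otherwise stated, the constants in this section depend only on $N$, $\lambda_0$, $\Lambda_0$, $K_0$ and the fixed
function $\chi$.

\subsection{The localized operator}

Introduce the functions
$$
p_j(\xi):=i\,\xi_j\,\chi(\xi/2)\,,\qquad\qquad g(\xi):=\chi(4\xi)+1-\chi(\xi/2)\,.
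$$
Note that $p_j$ and $g-1$ belong to $\mc C_0^\infty$, that $g\geq0$, and that $g=0$ for $1/2\leq|\xi|\leq2$.
Given $\nu\geq0$, let
$$
P_j:=p_j(2^{-\nu}D)=2^{-\nu}\pa_jS_{\nu+1}\,,\qquad\qquad G:=g(2^{-\nu}D)\,,
$$
so that $P_j^*=-P_j$, and define
\begin{equation}\label{eq:A}
A_\nu(t):=\sum_{j,k}P_j^*\,a_{jk}(t,\cdot)\,P_k\,+\,G\,.
\end{equation}
The sum is the elliptic part of $L$, rescaled and with truncated derivatives. The term $G$ supplies positivity at the
frequencies far from $2^\nu$.

\begin{lemma}\label{l:A}
The family $A_\nu$ satisfies the hypotheses of Proposition \ref{p:root} with $\veps=2^{-\nu}$, $\ell=\nu+1$, and
constants $m$, $M$, $K$ independent of $\nu$.
\end{lemma}

\begin{proof}
All the factors in \eqref{eq:A} are bounded uniformly in $\nu$ and $t$, and $A_\nu(t)$ is self-adjoint. By \eqref{h:hyp},
$$
A_\nu(t)\,\geq\,\lambda_0\sum_jP_j^*P_j+G\,=\,\phi(2^{-\nu}D)\,,\qquad
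\phi(\xi):=\lambda_0|\xi|^2\chi(\xi/2)^2+g(\xi)\,.
$$
The continuous function $\phi$ never vanishes, because $g(\xi)=0$ implies $\xi\neq0$ and $\chi(\xi/2)=1$.
It equals $1$ for $|\xi|\geq4$. Hence $m:=\inf\phi>0$.

Norm continuity follows from Remark \ref{r:cont}. For $0<\tau\leq2^{-\nu}$, \eqref{h:LZ} and \eqref{est:omega} give
$\|\delta^2_\tau A_\nu\|\leq C\omega(2^{-\nu})\leq C(\nu+1)2^{-\nu}$.

Finally, expand $[A_\nu(t),A_\nu(t')]$ by the Leibniz rule. Each term is a product of uniformly bounded operators and of one
commutator between two of the factors $P_j$, $G$, $a_{jk}(t,\cdot)$, $a_{jk}(t',\cdot)$. Two Fourier multipliers commute, and so
do two multiplication operators. The mixed commutators have norm at most $C(\nu+1)2^{-\nu}$, by Lemma \ref{l:comm}(i).
\end{proof}

\subsection{Block energies and total energy}

Let $Q_\nu(t)$ be the family that Proposition \ref{p:root} associates with $A_\nu$. For
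$u\in\mc C^2([0,T];H^\infty)$ we imitate \eqref{eq:tarama} and set
$$
v_\nu:=Q_\nu u_\nu'-Q_\nu'u_\nu\,,\qquad w_\nu:=2^\nu Q_\nu^{-1}u_\nu\,,\qquad e_\nu:=\|v_\nu\|^2+\|w_\nu\|^2\,.
$$
The operators $Q_\nu^{\pm1}$ are uniformly bounded, and $\|Q_\nu'\|^2\leq C(\nu+1)2^\nu\leq C4^\nu$. Therefore
$\|w_\nu\|\sim2^\nu\|u_\nu\|$ and $\|Q_\nu'u_\nu\|\leq C\|w_\nu\|$, so that
\begin{equation}\label{eq:e-equiv}
e_\nu\,\sim\,\|u_\nu'\|^2+4^\nu\|u_\nu\|^2\,.
\end{equation}

For a number $\beta^*>0$, to be fixed at the end, let
\begin{equation}\label{eq:T}
T:=\min\Bigl\{T_0\,,\,\frac{1-\theta}{2\beta^*}\Bigr\}\,,\qquad s=s(t):=\theta+\beta^*t\,,\qquad
E(t):=\sum_{\nu\geq0}4^{-(\nu+1)s(t)}\,e_\nu(t)\,.
\end{equation}
On $[0,T]$ we have $\theta\leq s\leq(1+\theta)/2$. By \eqref{eq:Sob} and \eqref{eq:e-equiv},
\begin{equation}\label{eq:E-equiv}
E(t)^{1/2}\,\sim\,\|u(t)\|_{H^{1-s(t)}}+\|\pa_tu(t)\|_{H^{-s(t)}}\,.
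\end{equation}

\subsection{Time derivative of the block energies}

Write $Q=Q_\nu$. We have $v_\nu'=Qu_\nu''-Q''u_\nu$. To differentiate $w_\nu$, we use $(Q^{-1})'=-Q^{-1}Q'Q^{-1}$ together with
$u_\nu'=Q^{-1}(v_\nu+Q'u_\nu)$ and $2^\nu u_\nu=Qw_\nu$. The result is the pair of exact identities
\begin{align*}
v_\nu'&=-2^\nu Q^{-2}w_\nu+Q\bigl(u_\nu''+4^\nu A_\nu u_\nu\bigr)+4^\nu Q\,(Q^{-4}-A_\nu)\,u_\nu-Q''u_\nu\,,\\
w_\nu'&=\phantom{-}2^\nu Q^{-2}v_\nu+Q^{-2}\,[Q',Q]\,w_\nu\,.
\end{align*}
As $Q^{-2}$ is self-adjoint, the first terms of the two lines cancel in
$e_\nu'=2\Re(v_\nu',v_\nu)+2\Re(w_\nu',w_\nu)$. By \eqref{est:Q} and \eqref{eq:e-equiv}, each of the three terms containing
$Q^{-4}-A_\nu$, $Q''$ or $[Q',Q]$ has norm at most $C(\nu+1)e_\nu^{1/2}$. Hence
\begin{equation}\label{est:e'}
|e_\nu'|\,\leq\,C(\nu+1)\,e_\nu+C\,e_\nu^{1/2}\,\bigl\|u_\nu''+4^\nu A_\nu u_\nu\bigr\|\,.
\end{equation}
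In particular, since $u\in\mc C^2([0,T];H^\infty)$, both $e_\nu$ and $e_\nu'$ decay faster than any power of $2^{-\nu}$,
uniformly in $t$. So $E$ is $\mc C^1$ and can be differentiated term by term.

\subsection{The commutator term}

Apply $\Delta_\nu$ to \eqref{eq:L} and use $S_{\nu+1}\Delta_\nu=\Delta_\nu$. This gives
\begin{equation}\label{eq:loc}
u_\nu''+4^\nu A_\nu u_\nu=(Lu)_\nu+r_\nu\,,\qquad
r_\nu:=2^\nu\sum_{j,k}P_j\,[\Delta_\nu,a_{jk}]\,\pa_ku\,+\,4^\nu Gu_\nu\,.
\end{equation}
The term $4^\nu Gu_\nu$ vanishes for $\nu\geq1$, and has norm at most $Ce_0^{1/2}$ for $\nu=0$. In the sum we insert
$u=\sum_\mu u_\mu$, and apply Lemma \ref{l:comm}(ii) and the bound $\|\pa_ku_\mu\|\leq Ce_\mu^{1/2}$. We obtain
$$
\|r_\nu\|\,\leq\,C\sum_{\mu\geq0}(\kappa+1)\,2^{\nu-\kappa}\,e_\mu^{1/2}\,,\qquad\kappa=\max\{\nu,\mu\}\,.
$$
In terms of $z_\nu:=(\nu+1)^{1/2}\,2^{-(\nu+1)s}\,e_\nu^{1/2}$, it follows that
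$$
\sum_\nu4^{-(\nu+1)s}e_\nu^{1/2}\|r_\nu\|\,\leq\,
C\sum_{\nu,\mu}\frac{\kappa+1}{\sqrt{(\nu+1)(\mu+1)}}\;2^{\,\nu-\kappa+s(\mu-\nu)}\,z_\nu\,z_\mu\,.
$$
The fraction is at most $(1+|\nu-\mu|)^{1/2}$. The exponent of $2$ equals $-s|\nu-\mu|$ if $\mu\leq\nu$, and
$-(1-s)|\nu-\mu|$ if $\mu\geq\nu$. On $[0,T]$, both $s$ and $1-s$ are at least $\eta:=\min\{\theta,(1-\theta)/2\}>0$.
Since $\sum_{n\in\mathbb Z}(1+|n|)^{1/2}2^{-\eta|n|}<\infty$ and $2z_\nu z_\mu\leq z_\nu^2+z_\mu^2$, we conclude that
\begin{equation}\label{est:comm}
\sum_\nu4^{-(\nu+1)s}e_\nu^{1/2}\|r_\nu\|\,\leq\,C_\theta\sum_\nu z_\nu^2\,.
\end{equation}
The constant $C_\theta$ depends also on $\theta$, but not on $\beta^*$.

\subsection{Final estimate}

The derivative of the weights in \eqref{eq:T} contributes $-\beta^*\log4\,\sum_\nu z_\nu^2$ to $E'$. For the rest of $E'$ we use
\eqref{est:e'}, \eqref{eq:loc} and \eqref{est:comm}, and we bound the terms containing $(Lu)_\nu$ by the Cauchy--Schwarz
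inequality and \eqref{eq:Sob}. Thus, on $[0,T]$,
$$
E'\,\leq\,\bigl(C_1-\beta^*\log4\bigr)\sum_\nu z_\nu^2\,+\,C_2\,E^{1/2}\,\|Lu\|_{H^{-s}}\,,
$$
where $C_1,C_2>0$ do not depend on $\beta^*$ or on $u$. Choose $\beta^*:=C_1/\log4$, so that the first term disappears.
Dividing by $2(E+h)^{1/2}$, integrating, and letting $h\downarrow0$, we find
$$
E(t)^{1/2}\,\leq\,E(0)^{1/2}+\frac{C_2}{2}\int_0^t\|Lu(\tau)\|_{H^{-\theta-\beta^*\tau}}\,d\tau\,,\qquad0\leq t\leq T\,.
$$
In view of \eqref{eq:E-equiv}, this is \eqref{est:main}, and Theorem \ref{t:main} is proved. \qed

\begin{rem}
The constants $\beta^*$ and $C$ depend only on $N$, $\theta$, $\lambda_0$, $\Lambda_0$ and $K_0$. The time $T$ is then given
by \eqref{eq:T}.
\end{rem}

\begin{rem}
Suppose that \eqref{h:LZ} and \eqref{h:LL} hold with $\omega(r)=r$, so that the coefficients are Zygmund in $t$ and
Lipschitz in $x$. Then the factors $\nu+1$ and $\kappa+1$ disappear from Lemma \ref{l:comm}, and Lemma \ref{l:A} holds
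with $\ell=1$. With $s\equiv\theta$, the same computation gives $E'\leq C_1E+C_2E^{1/2}\|Lu\|_{H^{-\theta}}$ on $[0,T_0]$.
By Gronwall's lemma we recover the estimate without loss of \cite{CDF1} for $0<\theta<1$. The endpoint $\theta=0$, which
is also proved there, is not covered by this argument.
\end{rem}

\end{document}
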